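\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\L{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D_1}
\newcommand{\J}{\mathcal J}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\mathrm{Fix}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Optimal-order fixed-point approximation for\\ self-consistent transfer operators beyond weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

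\begin{abstract}
Fixed points of self-consistent transfer operators describe the stationary states of infinitely many mean-field coupled maps. For weakly coupled $C^5$ expanding circle maps, Bahsoun, Froyland and Phalempin approximated the fixed point with error $O(\ln N/N)$, using the Fej\'er kernel of order $N$. We show that their error is of exact order $1/N$ unless the fixed point is constant, and that plain Fourier truncation removes this barrier. In every dimension and at every coupling strength, each nondegenerate fixed point with an expanding coupled map, stable or not, is approximated as well as by its own Fourier series, up to a constant. The error is $o(N^{-3})$ for $C^5$ data and exponentially small for analytic data. When the data are analytic and all coupled maps expand, discrete fixed points lie exponentially close to true ones with no nondegeneracy assumption. We also prove convergence of sequential and Newton iterations with constants independent of $N$. For analytic data, a fully discrete Newton scheme reaches accuracy $\tau$ at a cost polynomial in $\ln(1/\tau)$.
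\end{abstract}

\section{Introduction}\label{sec:intro}
When infinitely many identical chaotic units interact through their mean field, their distribution evolves under a nonlinear map known as a self-consistent transfer operator. Its fixed points are the stationary states of the coupled system. For weakly coupled expanding maps there is a single, attracting, fixed density \cite{keller00,BKST18,ST21,galatolo22}. With stronger coupling several fixed points can coexist, and they can lose stability and bifurcate \cite{BKZ09,BL24,CGT24}. They are seldom available in closed form, so one needs approximation schemes with proved error bounds.

The work closest to ours is that of Bahsoun, Froyland and Phalempin \cite{BFP26}, which to our knowledge contains the best such bounds to date. They treat $C^5$ expanding circle maps with sufficiently small coupling, and discretise by convolution with the Fej\'er kernel of order $N$. Their main theorem bounds the error in the fixed point by $O(\ln N/N)$ in $W^{1,1}$. They also show that the discrete fixed point can be found by sequential iteration, and by Newton's method on a neighbourhood and with constants that depend on $N$.

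Faster rates are known for \emph{linear} transfer operators. Building on Baladi and Holschneider \cite{BH99}, Wormell \cite{W19} proved that Fourier truncation approximates the invariant density of a $C^r$ expanding circle map with error $O(N^{5/2-r})$ in $BV$, and with exponentially small error if the map is analytic. She lists the optimal rate and higher dimensions among the remaining problems. Spectral discretisations have also been used in numerical studies of mean-field systems \cite{W22}.

There are three difficulties in going beyond \cite{BFP26}. First, the Fej\'er kernel itself limits the accuracy: in Theorem \ref{thm:fejer} we compute the leading term of the error, which is of order $1/N$ however smooth the data are. Second, Fourier truncation is neither positive nor a contraction of $L^1$, so the usual Lasota--Yorke inequalities do not pass to the discretised operator. Third, the self-consistent operator loses a derivative when it is differentiated, and at strong coupling there is no contraction to compensate.

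We deal with the last two difficulties for $C^r$ maps of $\TT^d$. Theorem \ref{thm:local} says that near any nondegenerate fixed point whose coupled map is expanding, the truncated operator has exactly one fixed point. Its error is within a constant factor of the smallest error of \emph{any} trigonometric polynomial of degree $N$. This gives the rate $o(N^{2-r})$ in $H^1$, and hence in $W^{1,1}$, with an optimal exponent. In the setting of \cite{BFP26}, $O(\ln N/N)$ thus becomes $o(N^{-3})$. Even without coupling, this improves the rate of \cite{W19} for circle maps and extends it to tori. Theorem \ref{thm:global} is global and assumes only that the coupled maps are uniformly expanding. For analytic data it gives exponential accuracy, even at bifurcations. For generic couplings it gives a bijection between discrete and true fixed points.

We then turn to computation. Theorem \ref{thm:seq} shows that sequential iteration converges exponentially throughout the basin of any linearly stable fixed point. Theorem \ref{thm:newton} gives a Newton iteration whose basin and quadratic convergence constant are independent of $N$. Theorem \ref{thm:full} includes the quadrature errors and bounds the total cost for analytic data.

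The main technical step is Lemma \ref{lem:trunc}: the transfer operator of an expanding map almost preserves the trigonometric polynomials of degree $N$. The idea of exploiting this near-triangularity comes from \cite{BH99,W19}. We prove it by a self-improving inequality rather than by estimating matrix entries, and this works in any dimension with no loss of regularity. To handle the nonlinearity we use the map that sends a state to the invariant density of its coupled map. Bahsoun and Liverani \cite{BL24} used this map to study bifurcations; we bound two derivatives of its discretisation uniformly in $N$. The step from such bounds to nonsingular solutions and to a mesh-independent Newton method is classical \cite{BRR80,ABPR86}. Degenerate fixed points are treated with the \L{}ojasiewicz inequality.

Section \ref{sec:main} states the results, and Sections \ref{sec:proofs}--\ref{sec:num} prove them. The examples in Section \ref{sec:examples} show that the rate is sharp, and that our hypotheses allow unstable, degenerate and multiple fixed points. Several constants are obtained by compactness and are not explicit.

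\section{Summary of the main results}\label{sec:main}
We describe the model in \S\ref{sec:setting}, and the discretisation and the theorems in \S\ref{sec:disc}.

\subsection{The self-consistent transfer operator}\label{sec:setting}
Let $\TT^d=\RR^d/\mathbb Z^d$, $e_k(x)=e^{2\pi ik\cdot x}$ and $\hat h(k)=\int h e_{-k}$. We write $|\cdot|$ for the Euclidean norm. Functions are real unless stated otherwise. For integers $s\ge0$, $H^s$ is the Sobolev space with norm $\|h\|_{H^s}^2=\sum_k(1+4\pi^2|k|^2)^s|\hat h(k)|^2$, and $V^s=\{h\in H^s:\int h=0\}$. The set of probability densities is $\cD\subset L^1$.

The transfer operator $\L_S$ of a map $S:\TT^d\to\TT^d$ is determined by
\begin{equation}\label{eq:fourier}
\widehat{\L_Sh}(k)=\int e^{-2\pi ik\cdot S(x)}h(x)\,dx .
\end{equation}
We call $S$ \emph{expanding} if $\sup_x\|DS(x)^{-1}\|<1$. A $C^2$ expanding map has a unique invariant density $\rho_S$ (Theorem \ref{thm:KS}).

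Fix an integer $r\ge4$, a $C^r$ map $T:\TT^d\to\TT^d$, a kernel $g\in C^r(\TT^d\times\TT^d,\RR^d)$ and a coupling strength $\eps\in\RR$. For $f\in L^1$ the coupled map is
\[
T_f=T+Gf,\qquad Gf(x)=\eps\int g(T(x),y)f(y)\,dy .
\]
We abbreviate $\L_f=\L_{T_f}$. The \emph{self-consistent transfer operator} is $\tL h=\L_hh$. The setting of \cite{BFP26} is the case in which $d=1$, $r=5$, $T$ is expanding and $\eps$ is small. We wish to approximate the elements of
\[
\Fix=\{h\in\cD:\ T_h\text{ is expanding and }\tL h=h\}.
\]
They belong to $H^{r-1}$ (see Proposition \ref{prop:linear}). Put
\begin{equation}\label{eq:J}
\J_{f,h}v=\L_fv-\dv\L_f(h\,Gv).
\end{equation}
The linearisation of $\tL$ at $h^*\in\Fix$ is $\J_*:=\J_{h^*,h^*}$; compare \cite{BL24,CGT24}. It is a bounded operator on $V^1$. We call $h^*$ \emph{nondegenerate} if $1$ is not an eigenvalue of $\J_*$ on $V^1$. We call it \emph{linearly stable} if the spectral radius of $\J_*$ on $V^1$ is less than $1$.

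Our global theorem uses the condition
\begin{equation}\label{eq:E}\tag{E}
\sup_{f\in\cD}\sup_x\|DT_f(x)^{-1}\|<1 .
\end{equation}
It holds, for instance, if $\sup\|DT^{-1}\|+|\eps|\sup\|\partial_1g\|<1$. If $T$ is expanding and $\eps$ is small, then \eqref{eq:E} holds and $\Fix$ is a single linearly stable point (Proposition \ref{prop:weak}). Weak coupling is therefore a special case of what follows.

\subsection{Approximation scheme and convergence results}\label{sec:disc}
Let $F_N$ be the space of real trigonometric polynomials with frequencies $|k|\le N$, and let $V_N=F_N\cap V^0$. Define
\[
P_Nh=\sum_{|k|\le N}\hat h(k)e_k,\qquad Q_N=I-P_N,\qquad \tL_N=P_N\tL .
\]
A \emph{discrete fixed point} is an $h\in1+V_N$ with $\tL_Nh=h$.

\subsubsection{Discrete fixed points and their accuracy}

\begin{theorem}\label{thm:local}
Let $\eps\in\RR$ and let $h^*\in\Fix$ be nondegenerate. There are $\delta,C>0$ such that the following hold for all large $N$.
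\begin{enumerate}
\item There is exactly one discrete fixed point $h_N^*$ with $\|h_N^*-h^*\|_{L^1}\le\delta$. If $r-1>d/2$, it is a strictly positive density.
\item For $1\le s\le r-2$,
\[
\|h_N^*-h^*\|_{H^s}\le C\min_{p\in F_N}\|p-h^*\|_{H^s}=o\big(N^{-(r-1-s)}\big).
\]
\item If $T$ and $g$ are real analytic, there is $c>0$ such that $\|h_N^*-h^*\|_{H^s}=O(e^{-cN})$ for every $s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts 1 and 2 are proved in \S\ref{sec:localproof}, and part 3 in \S\ref{sec:analytic}.
\end{proof}

Under \eqref{eq:E}, fix $\delta_0>0$ so small that the maps $T_f$ with $\dist_{L^1}(f,\cD)<\delta_0$ are still uniformly expanding. Let $\Fix_N$ be the set of discrete fixed points in this neighbourhood of $\cD$, and put
\[
\Delta_N=\sup_{h\in\Fix_N}\dist_{H^1}(h,\Fix).
\]

\begin{theorem}\label{thm:global}
Assume \eqref{eq:E}.
\begin{enumerate}
\item For large $N$ the set $\Fix_N$ is nonempty, and if $r-1>d/2$ it consists of strictly positive densities. Moreover $\Delta_N\to0$.
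\item If $T$ and $g$ are real analytic, then $\Delta_N=O(e^{-cN})$ for some $c>0$.
\item Fix $T$ and $\eps$. Among the kernels satisfying \eqref{eq:E}, those for which every element of $\Fix$ is nondegenerate form a $C^r$-open and dense set. For such a kernel $\Fix$ is finite, and $h^*\mapsto h_N^*$ is a bijection from $\Fix$ onto $\Fix_N$ for all large $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts 1 and 3 are proved in \S\ref{sec:globalproof}, and part 2 in \S\ref{sec:analytic}.
\end{proof}

Part 2 requires neither uniqueness nor nondegeneracy. It is one-sided: we do not claim that every degenerate fixed point has a discrete fixed point nearby.

Our next result determines the true error of the scheme in \cite{BFP26}. For $d=1$, let $\Pi_Nh=\sum_{|k|<N}(1-|k|/N)\hat h(k)e_k$ be convolution with the Fej\'er kernel.

\begin{theorem}\label{thm:fejer}
Let $d=1$ and $r\ge5$, and let $h^*\in\Fix$ be nondegenerate. Suppose that $u_N\in\cD$, $\Pi_N\tL u_N=u_N$ and $u_N\to h^*$ in $L^1$. Then $N(u_N-h^*)$ converges in $H^1$ to the unique $v\in V^1$ with
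\begin{equation}\label{eq:fejer}
(I-\J_*)v=-\sum_k|k|\,\widehat{h^*}(k)e_k .
\end{equation}
In particular, unless $h^*\equiv1$, the errors $\|u_N-h^*\|_{L^1}$ and $\|u_N-h^*\|_{W^{1,1}}$ are asymptotic to positive multiples of $1/N$.
\end{theorem}
\begin{proof}
The proof is in \S\ref{sec:fejerproof}.
\end{proof}

\subsubsection{Sequential iteration}
The simplest way to look for $h_N^*$ is to iterate $\tL_N$. For the exact operator, linear stability is known to imply local attraction \cite{BL24,CGT24}. We show that this survives truncation, uniformly in $N$.

\begin{theorem}\label{thm:seq}
Let $h^*\in\Fix$ be linearly stable. There are $\delta,C>0$ and $\gamma\in(0,1)$ with the following properties.
\begin{enumerate}
\item For all large $N$, all $h\in1+V_N$ with $\|h-h^*\|_{H^1}\le\delta$, and all $n\ge0$,
\[
\|\tL_N^nh-h_N^*\|_{H^1}\le C\gamma^n .
\]
\item Let $\mathcal K\subset\cD$ be compact in $H^1$. Suppose that for each $h\in\mathcal K$ the maps $T_{\tL^nh}$, $n\ge0$, are expanding and $\tL^nh\to h^*$ in $H^1$. Then the same estimate holds for all $h\in\mathcal K$, with $C$ and the threshold for $N$ depending on $\mathcal K$.
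\end{enumerate}
\end{theorem}
\begin{proof}
The proof is in \S\ref{sec:seqproof}.
\end{proof}

\subsubsection{Newton's method}
For $f$ near $h^*$ and large $N$, the \emph{linear} operator $P_N\L_f$ has exactly one fixed vector in $1+V_N$ (Proposition \ref{prop:linear}). Denote it by $\Psi_N(f)$. We iterate
\begin{equation}\label{eq:newton}
h^{n+1}=h^n-\big(I-P_N\J_{h^n,\Psi_N(h^n)}\big)^{-1}\big(h^n-\tL_Nh^n\big),
\end{equation}
with the inverse taken on $V_N$. The usual Newton step has $\J_{h^n,h^n}$ in place of $\J_{h^n,\Psi_N(h^n)}$. The change costs one more linear solve, and it removes the loss of derivatives.

\begin{theorem}\label{thm:newton}
Let $h^*\in\Fix$ be nondegenerate. There are $\delta,C>0$, independent of $N$, such that for all large $N$ and all $h^0\in1+V_N$ with $\|h^0-h^*\|_{L^1}\le\delta$, the iteration \eqref{eq:newton} is well defined. For $n\ge1$ it satisfies
\[
\|h^n-h_N^*\|_{H^{r-3}}\le C\|h^{n-1}-h_N^*\|_{L^1}^2,\qquad
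\|h^n-h^*\|_{H^1}\le C\big(4^{-2^n}+\|Q_Nh^*\|_{H^1}\big).
\]
\end{theorem}
\begin{proof}
The proof is in Section \ref{sec:newton}.
\end{proof}

Finally, we replace all integrals by sums. Let $\langle\varphi\rangle_M$ be the average of $\varphi$ over the grid $(M^{-1}\mathbb Z/\mathbb Z)^d$, and set
\begin{equation}\label{eq:fully}
G_Mh(x)=\eps\big\langle g(T(x),\cdot)\,h\big\rangle_M,\qquad
\tL_{N,M}h=1+\sum_{0<|k|\le N}\big\langle e^{-2\pi ik\cdot(T+G_Mh)}h\big\rangle_M\,e_k .
\end{equation}
Only point values of $T$ and $g$ enter. For $\sigma>0$ let $\|h\|_\sigma=\sum_k|\hat h(k)|e^{2\pi\sigma|k|}$. This norm dominates every $H^s$ norm, up to a constant.

\begin{theorem}\label{thm:full}
Let $T$ and $g$ be real analytic and let $h^*\in\Fix$ be nondegenerate. Fix an integer $\kappa\ge2+\sup\|DT_{h^*}\|$ and put $M=\kappa N$. There are $\sigma,\delta,c,C>0$, with $\|h^*\|_\sigma<\infty$, such that the following holds for all large $N$. The usual Newton iteration for $h=\tL_{N,M}h$ in $1+V_N$, started at any $h^0$ with $\|h^0-h^*\|_\sigma\le\delta$, is well defined and satisfies
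\[
\|h^n-h^*\|_\sigma\le C\big(4^{-2^n}+e^{-cN}\big).
\]
Starting from one fixed such polynomial $h^0$, accuracy $\tau$ is reached with
\[
O\big((\ln\tfrac1\tau)^{3d}\,\ln\ln\tfrac1\tau\big)
\]
exact arithmetic operations and evaluations of $T$, $g$ and the exponential.
\end{theorem}
\begin{proof}
The proof is in Section \ref{sec:num}.
\end{proof}

By Theorem \ref{thm:fejer}, the Fej\'er scheme needs of order $1/\tau$ modes to approximate a nonconstant $h^*$ to the same accuracy.

\section{Existence and convergence of the discrete fixed points}\label{sec:proofs}
The letter $C$ denotes constants that are independent of $N$ and may change from line to line.

\subsection{Truncation of linear transfer operators}\label{sec:linear}
In this subsection $\cT$ is a $C^r$-compact set of maps with $\|DS^{-1}\|\le\lambda<1$, and all constants are uniform in $S\in\cT$. We have $\L_Sh(x)=\sum_{Sy=x}h(y)/|\det DS(y)|$, and $\L_S$ acts componentwise on vector- or tensor-valued functions. For $\varphi>0$ the Cauchy--Schwarz inequality gives
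\begin{equation}\label{eq:CS}
|\L_Sw|^2\le\L_S\varphi\cdot\L_S(|w|^2/\varphi).
\end{equation}
Taking $\varphi=1$ and integrating shows that $C_0:=\sup_{S\in\cT}\|\L_S\|_{L^2\to L^2}$ is finite.

Put $A_S=(DS^{-1})^\top$ and $b_S=-A_S\nabla\ln|\det DS|$. Differentiating along the inverse branches gives
\begin{equation}\label{eq:chain1}
\nabla\L_Sh=\L_S(A_S\nabla h+b_Sh).
\end{equation}
By induction, for $1\le s\le r-1$,
\begin{equation}\label{eq:chain}
\nabla^s\L_Sh=\L_S\Big(A_S^{\otimes s}\nabla^sh+\sum_{j<s}B_{S,s,j}\nabla^jh\Big).
\end{equation}
The coefficients involve at most $s+1$ derivatives of $S$, so they range over compact subsets of $C^0$. In particular, $\L_S$ is uniformly bounded on $H^s$ for $0\le s\le r-1$.

\begin{lemma}\label{lem:trunc}
As $N\to\infty$,
\[
\eta_N:=\sup_{S\in\cT}\ \max_{0\le s\le r-1}\|Q_N\L_SP_N\|_{H^s\to H^s}\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
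For integers $K\ge0$ define
\[
\omega_N(K)=\sup_{S\in\cT}\|Q_N\L_SP_{N+K}\|_{L^2\to L^2},\qquad
\omega=\sup_K\ \limsup_{N\to\infty}\omega_N(K)\le C_0 .
\]
We claim that $\omega=0$. Fix $K$ and $\tau>0$. By compactness there is $K'$ such that each $A_S$ is uniformly within $\tau$, in operator norm, of a matrix $\tilde A_S$ with entries in $F_{K'}$.

Let $w\in F_{N+K}$ with $\|w\|_{L^2}\le1$. Then $\|\nabla w\|_{L^2}\le2\pi(N+K)$, and the components of $\tilde A_S\nabla w$ lie in $F_{N+K+K'}$. Since $Q_N$ retains only frequencies larger than $N$, \eqref{eq:chain1} gives
\begin{align*}
2\pi N\|Q_N\L_Sw\|_{L^2}&\le\|Q_N\nabla\L_Sw\|_{L^2}\\
&\le\|Q_N\L_S(\tilde A_S\nabla w)\|_{L^2}+C_0\tau\|\nabla w\|_{L^2}+C\\
&\le2\pi(N+K)\big[(\lambda+\tau)\,\omega_N(K+K')+C_0\tau\big]+C .
\end{align*}
Divide by $2\pi N$ to obtain $\limsup_N\omega_N(K)\le(\lambda+\tau)\omega+C_0\tau$. As $K$ and $\tau$ were arbitrary, $\omega\le\lambda\omega$. Hence $\omega=0$, which settles the case $s=0$.

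Now let $s\ge1$ and $h\in F_N$. Given $\tau$, choose $K$ so that all coefficients in \eqref{eq:chain} are uniformly within $\tau$ of trigonometric polynomials of degree at most $K$. Substituting these polynomials,
\[
\|Q_N\L_Sh\|_{H^s}\le C\|Q_N\nabla^s\L_Sh\|_{L^2}\le C\big(\omega_N(K)+\tau\big)\|h\|_{H^s},
\]
with $C$ independent of $\tau\le1$. Let $N\to\infty$ and then $\tau\to0$.
\end{proof}

A weight gives a one-step Lasota--Yorke inequality in these spaces.

\begin{lemma}\label{lem:LY}
Fix $S_*\in\cT$ and $\theta\in(\lambda,1)$. Put $\rho=\rho_{S_*}$ and $[h]_s=(\int|\nabla^sh|^2/\rho)^{1/2}$. For all $S\in\cT$ close enough to $S_*$ and for $1\le s\le r-1$,
\[
[\L_Sh]_s\le\theta[h]_s+C\|h\|_{H^{s-1}} .
\]
\end{lemma}
\begin{proof}
The density $\rho$ is continuous and positive, so $\L_S\rho/\rho\to1$ uniformly as $S\to S_*$. By \eqref{eq:CS},
\[
\int|\L_Sw|^2/\rho\le\sup(\L_S\rho/\rho)\int|w|^2/\rho .
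\]
Apply this to \eqref{eq:chain} and use $\|A_S^{\otimes s}\|\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:resolvent}
For $S\in\cT$, $1\le s\le r-1$, complex $z$ with $|z|\ge1$, and complex-valued $v\in V^s$,
\[
\|v\|_{H^s}\le C\|(z-\L_S)v\|_{H^s}.
\]
\end{lemma}
\begin{proof}
Otherwise there are $S_j,z_j,v_j$ with $\|v_j\|_{H^s}=1$ and $(z_j-\L_{S_j})v_j\to0$ in $H^s$. The $z_j$ are then bounded. Along a subsequence $S_j\to S_*$, $z_j\to z$, and $v_j\to v$ in $H^{s-1}$. Passing to the limit in \eqref{eq:fourier} gives $\L_{S_*}v=zv$. Since $\int v=0$, Theorem \ref{thm:KS} gives $\|v\|_{L^1}\le\|\L_{S_*}^nv\|_{L^1}\to0$, so $v=0$. By Lemma \ref{lem:LY},
\[
[v_j]_s\le[\L_{S_j}v_j]_s+o(1)\le\theta[v_j]_s+o(1).
\]
Hence $v_j\to0$ in $H^s$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:linear}
The following hold for all large $N$, all $S\in\cT$ and $1\le s\le r-1$.
\begin{enumerate}
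\item $I-P_N\L_S$ is invertible on $V_N$, and its inverse $R_{N,S}$ has $H^s$ norm at most $C$.
\item $P_N\L_S$ has a unique fixed vector $\rho_{N,S}\in1+V_N$, and $\|\rho_{N,S}\|_{H^{r-1}}+\|\rho_S\|_{H^{r-1}}\le C$.
\item $\|\rho_{N,S}-\rho_S\|_{H^s}\le C\|Q_N\rho_S\|_{H^s}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $v\in V_N$ we have $(I-P_N\L_S)v=(I-\L_S)v+Q_N\L_Sv$. By Lemmas \ref{lem:resolvent} and \ref{lem:trunc}, its $H^s$ norm is at least $(C^{-1}-\eta_N)\|v\|_{H^s}$. As $V_N$ is finite dimensional, part 1 follows.

The fixed vector is $\rho_{N,S}=1+R_{N,S}(P_N\L_S1-1)$, which is uniformly bounded in $H^{r-1}$. Any weak limit point as $N\to\infty$ is fixed by $\L_S$ and has integral one, so it equals $\rho_S$. This proves part 2. Part 3 follows from part 1 and the identity
\[
(I-P_N\L_S)(\rho_{N,S}-P_N\rho_S)=-P_N\L_SQ_N\rho_S .\qedhere
\]
\end{proof}

\subsection{Dependence on the state}\label{sec:state}
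The operator $G:L^1\to C^r$ is compact. Indeed, it maps the unit ball into the closed convex hull of the compact set $\{\pm\eps g(T(\cdot),y):y\in\TT^d\}$.

Call $\cU\subset L^1$ \emph{admissible} if it is open, bounded and convex, and $\sup_{f\in\cU}\sup_x\|DT_f(x)^{-1}\|<1$. Small balls about an element of $\Fix$ are admissible. For admissible $\cU$, the results of \S\ref{sec:linear} apply to the $C^r$ closure $\cT$ of $\{T_f:f\in\cU\}$. For $f\in\cU$ and large $N$ put
\[
\Psi(f)=\rho_{T_f},\qquad\Psi_N(f)=\rho_{N,T_f}.
\]
The fixed points of $\Psi$ are the elements of $\Fix\cap\cU$. Those of $\Psi_N$ are the discrete fixed points in $\cU$. By Proposition \ref{prop:linear},
\begin{equation}\label{eq:unif}
\sup_{f\in\cU}\|\Psi_N(f)-\Psi(f)\|_{H^{r-2}}\le C/N .
\end{equation}

By \eqref{eq:fourier}, each Fourier coefficient of $\L_fw$ is a smooth function of $f\in L^1$. Coefficient by coefficient,
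\begin{equation}\label{eq:dL}
\partial_f(\L_fw)[a]=-\dv\L_f(w\,Ga),\qquad
\partial_f^2(\L_fw)[a,b]=\sum_{i,j}\partial_i\partial_j\L_f\big(w\,(Ga)_i(Gb)_j\big).
\end{equation}
Integrating the first identity along a segment gives, for $f,\tilde f\in\cU$ and $1\le s\le r-1$,
\begin{equation}\label{eq:lip}
\|(\L_f-\L_{\tilde f})w\|_{H^{s-1}}\le C\|f-\tilde f\|_{L^1}\|w\|_{H^s}.
\end{equation}

\begin{proposition}\label{prop:deriv}
Let $\cU$ be admissible.
\begin{enumerate}
\item For large $N$ the map $\Psi_N$ is smooth on $\cU$, and
\begin{equation}\label{eq:dPsiN}
\Psi_N'(f)a=-R_{N,T_f}P_N\dv\L_f\big(\Psi_N(f)\,Ga\big).
\end{equation}
With $C$ depending only on $\cT$,
\[
\|\Psi_N'(f)a\|_{H^{r-2}}\le C\|Ga\|_{C^r},\qquad
\|\Psi_N''(f)[a,b]\|_{H^{r-3}}\le C\|Ga\|_{C^r}\|Gb\|_{C^r}.
\]
\item $\Psi$ is Lipschitz from $\cU$ to $H^{r-2}$ and $C^1$ from $\cU$ to $H^1$. For $f\in\cU$ we have $\|\Psi_N'(f)-\Psi'(f)\|_{L^1\to H^1}\to0$. The range of $\Psi'(f)$ lies in $V^1$, and
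\begin{equation}\label{eq:dPsi}
(I-\L_f)\Psi'(f)a=-\dv\L_f\big(\Psi(f)\,Ga\big).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
The matrix of $P_N\L_f$ on $F_N$ is smooth in $f$, and therefore so is $\Psi_N$. Differentiate $\Psi_N(f)=P_N\L_f\Psi_N(f)$ using \eqref{eq:dL}. This gives \eqref{eq:dPsiN} and
\[
\Psi_N''[a,b]=R_{N,T_f}P_N\Big\{\sum_{i,j}\partial_i\partial_j\L_f\big(\Psi_N(Ga)_i(Gb)_j\big)-\dv\L_f\big((\Psi_N'a)\,Gb+(\Psi_N'b)\,Ga\big)\Big\}.
\]
By Proposition \ref{prop:linear}, $\Psi_N$ is bounded in $H^{r-1}$, and $R_{N,T_f}$ is bounded on $H^{r-2}$ and on $H^{r-3}$; here we use $r\ge4$. The two bounds follow in turn.

The first bound and \eqref{eq:unif} show that $\Psi$ is Lipschitz. Let $\Phi=\Psi_N-\Psi_{N'}$, and let $t>0$ be smaller than the distance from $f$ to the complement of $\cU$. Taylor's formula gives
\[
\|\Phi'(f)\|_{L^1\to H^1}\le2t^{-1}\sup_{\cU}\|\Phi\|_{H^1}+Ct .
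\]
So, by \eqref{eq:unif}, the sequence $\Psi_N'$ is locally uniformly Cauchy. Thus $\Psi$ is $C^1$ and $\Psi_N'\to\Psi'$. To get \eqref{eq:dPsi}, apply $I-P_N\L_f$ to \eqref{eq:dPsiN} and let $N\to\infty$ in each Fourier coefficient.
\end{proof}

This proof uses only that $G$ is a compact linear map into $C^r$. The proposition therefore remains true when $L^1$ is replaced by $\RR^m$.

\subsection{Proof of Parts 1 and 2 of Theorem \ref{thm:local}}\label{sec:localproof}

\begin{lemma}\label{lem:nondeg}
A point $h^*\in\Fix$ is nondegenerate if and only if $I-\Psi'(h^*)$ is invertible on $L^1$. In that case, for $f$ close to $h^*$ in $L^1$,
\begin{equation}\label{eq:isolated}
\|f-h^*\|_{L^1}\le C\|f-\Psi(f)\|_{L^1}.
\end{equation}
\end{lemma}
\begin{proof}
The operator $\Psi'(h^*)$ maps $L^1$ boundedly into $V^1$, so it is compact on $L^1$. Hence $I-\Psi'(h^*)$ is invertible exactly when it is injective on $V^1$. By \eqref{eq:dPsi},
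\[
I-\J_*=(I-\L_{h^*})(I-\Psi'(h^*))\quad\text{on }V^1 .
\]
The first factor is injective by Lemma \ref{lem:resolvent}, which proves the equivalence. Inequality \eqref{eq:isolated} follows from $f-\Psi(f)=(I-\Psi'(h^*))(f-h^*)+o(\|f-h^*\|_{L^1})$.
\end{proof}

Let $\cU$ be an admissible ball about the nondegenerate point $h^*$. By \eqref{eq:unif}, Proposition \ref{prop:deriv} and Lemma \ref{lem:nondeg}, the maps $\Psi_N$ satisfy the hypotheses of Lemma \ref{lem:abstract} in $X=L^1$. We obtain a unique discrete fixed point $h_N^*$ in a fixed ball about $h^*$, and
\[
\|h_N^*-h^*\|_{L^1}\le C\|\Psi_N(h^*)-h^*\|_{L^1}.
\]
For $1\le s\le r-2$, Propositions \ref{prop:deriv} and \ref{prop:linear} now give
\begin{align*}
\|h_N^*-h^*\|_{H^s}&\le\|\Psi_N(h_N^*)-\Psi_N(h^*)\|_{H^s}+\|\Psi_N(h^*)-h^*\|_{H^s}\\
&\le C\|\Psi_N(h^*)-h^*\|_{H^s}\le C\|Q_Nh^*\|_{H^s}.
\end{align*}
The last norm equals $\min_{p\in F_N}\|p-h^*\|_{H^s}$. It is at most $N^{-(r-1-s)}\|Q_Nh^*\|_{H^{r-1}}$, and $\|Q_Nh^*\|_{H^{r-1}}\to0$.

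The sequence $h_N^*$ is bounded in $H^{r-1}$, which embeds compactly in $C^0$ if $r-1>d/2$. In that case $h_N^*\to h^*$ uniformly. Since $\min h^*>0$, we get $h_N^*>0$ for large $N$. \qed

\subsection{Proof of Parts 1 and 3 of Theorem \ref{thm:global}}\label{sec:globalproof}
Take the admissible set $\cU=\{f:\dist_{L^1}(f,\cD)<\delta_0\}$.

\paragraph{Existence and convergence.}
The map $\Psi$ takes values in $\cD$. So by \eqref{eq:unif}, for large $N$ the map $\Psi_N$ preserves the nonempty compact convex set $\{f\in F_N:\dist_{L^1}(f,\cD)\le\delta_0/2\}$. Brouwer's theorem gives $\Fix_N\ne\emptyset$.

Let $h_j\in\Fix_{N_j}$ with $N_j\to\infty$. This sequence is bounded in $H^{r-1}$, so a subsequence converges to some $h$ in $H^1$, and also uniformly if $r-1>d/2$. By \eqref{eq:unif}, $h_j-\Psi(h_j)\to0$. Hence $h\in\cD$ and $h=\Psi(h)$, so $h\in\Fix$ and $h$ is strictly positive. As the sequence was arbitrary, part 1 follows.

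\paragraph{The bijection.}
The set $\Fix$ is closed in $L^1$ and bounded in $H^1$, so it is compact in $L^1$. If all its points are nondegenerate, they are isolated by \eqref{eq:isolated}, and $\Fix$ is finite. Surround them by disjoint balls no larger than those in Theorem \ref{thm:local}. For large $N$ each ball contains exactly one element of $\Fix_N$. There are no others, because $\Delta_N\to0$.

\paragraph{Openness.}
Condition \eqref{eq:E} is open in $g$. Let $g$ satisfy it, let $g_j\to g$ in $C^r$, and suppose each $g_j$ has a degenerate fixed point $h_j$. Write $G_j$ for the corresponding operators and $S_j=T+G_jh_j$. There are $v_j\in V^1$ with $\|v_j\|_{L^1}=1$ and
\[
(I-\L_{S_j})v_j=-\dv\L_{S_j}(h_j\,G_jv_j).
\]
Since $G_j\to G$ in norm and $G$ is compact, we may assume that $S_j$ converges in $C^r$ to an expanding map. By Proposition \ref{prop:linear} the $h_j$ are then bounded in $H^{r-1}$, and by Lemma \ref{lem:resolvent} the $v_j$ are bounded in $H^1$. Along a subsequence $h_j\to h$ and $v_j\to v$ in $L^2$, with $0\ne v\in V^1$. Taking limits of Fourier coefficients shows that $h$ is a fixed point for $g$ and that $\J_{h,h}v=v$. So $g$ also has a degenerate fixed point.

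\paragraph{Density.}
Trigonometric polynomials are dense in $C^r$, so we may assume that $g(x,y)=\sum_{i=1}^ma_i(x)b_i(y)$ with scalar $b_i$. For $c,t\in\RR^m$ put
\[
g_c(x,y)=\sum_ia_i(x)(b_i(y)+c_i),\qquad S_t=T+\eps\sum_it_i\,a_i\circ T,\qquad Bf=\Big(\int b_if\Big)_{i=1}^m .
\]
The coupled map of $g_c$ at a function $f$ of integral one is $S_{Bf+c}$. By Proposition \ref{prop:deriv} for $\RR^m$, the map $\phi(t)=t-B\rho_{S_t}$ is $C^1$ on the open set where $S_t$ is expanding. By Sard's theorem it has regular values $c$ arbitrarily close to $0$.

Fix such a $c$, let $h$ be a fixed point for $g_c$, and put $t=Bh+c$. Then $\phi(t)=c$, so $\phi'(t)$ is invertible. If $v\in V^1$ and $v=\Psi'(h)v$, then $v=\partial_t\rho_{S_t}[Bv]$. Applying $B$ gives $\phi'(t)Bv=0$. Hence $Bv=0$, and so $v=0$. Thus $h$ is nondegenerate. \qed

\subsection{Proof of Part 3 of Theorem \ref{thm:local} and Part 2 of Theorem \ref{thm:global}}\label{sec:analytic}
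Here $T$ and $g$ are real analytic, and $h^*\in\Fix$ may be degenerate. Let $\cA_\sigma$ be the Banach space of complex functions with $\|h\|_\sigma<\infty$. Its elements extend continuously to $\Omega_\sigma=\{z\in\mathbb C^d/\mathbb Z^d:|\im z|\le\sigma\}$. The extension is holomorphic in the interior and bounded by $\|h\|_\sigma$. For $\sigma'>\sigma$ and $\tau>0$, separating low and high frequencies gives
\begin{equation}\label{eq:interp}
\|Q_Nh\|_\sigma\le e^{-2\pi(\sigma'-\sigma)N}\|h\|_{\sigma'},\qquad
\|h\|_\sigma\le\tau\|h\|_{\sigma'}+C_\tau\|h\|_{L^1}.
\end{equation}
For complex $f$ we define $\L_f$ by \eqref{eq:fourier}. The contour shift in the next proof is a standard device for analytic maps; compare \cite{FR06,W19}.

\begin{lemma}\label{lem:analytic}
Let $\Lambda=\sup\|DT_{h^*}\|$. There are $0<\sigma<\sigma'$ such that the following hold, uniformly over complex $f$ with $\|f-h^*\|_{L^1}\le\sigma^2$.
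\begin{enumerate}
\item $T_f$ and $(z,w)\mapsto g(T(z),w)$ are holomorphic near $\Omega_\sigma$ and $\Omega_\sigma^2$ respectively, and $|\im T_f|\le(\Lambda+\frac12)\sigma$ on $\Omega_\sigma$.
\item $\|\L_fh\|_{\sigma'}\le C\|h\|_\sigma$.
\item If $h=P_N\L_fh$, then $\|h\|_{\sigma'}\le C\|h\|_{L^1}$. Also $h^*\in\cA_{\sigma'}$.
\item $\tL$ is a bounded holomorphic map from $\cB=\{h\in\cA_\sigma:\int h=1,\ \|h-h^*\|_\sigma<\sigma^2\}$ to $\cA_{\sigma'}$. Its derivative at $h^*$ is $\J_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $S=T_{h^*}$ and $\lambda=\sup\|DS^{-1}\|$. The holomorphic extensions exist for small $\sigma$. Taylor's formula gives $C_1$, independent of $\sigma$, such that
\[
|\im T_f(x+iy)-DS(x)y|\le C_1\sigma^2\qquad\text{for }|y|\le\sigma .
\]
Fix $\sigma$ so small that $C_1\sigma\le\frac12$ and $\sigma'':=\sigma/\lambda-C_1\sigma^2>\sigma$. Choose $\sigma'\in(\sigma,\sigma'')$. Part 1 is now clear.

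For $k\ne0$ put $y_k(x)=-\sigma\lambda^{-1}DS(x)^{-1}k/|k|$. Then $|y_k|\le\sigma$, the derivative of $y_k$ is bounded independently of $k$, and
\[
\im\big(k\cdot T_f(x+iy_k(x))\big)\le-\sigma''|k| .
\]
Let $h$ be a trigonometric polynomial. The form $e^{-2\pi ik\cdot T_f(z)}h(z)\,dz_1\wedge\dots\wedge dz_d$ is periodic and holomorphic, hence closed. By Stokes' theorem, the integral \eqref{eq:fourier} may be taken over the torus $\{x+iy_k(x)\}$. Therefore
\begin{equation}\label{eq:decay}
|\widehat{\L_fh}(k)|\le Ce^{-2\pi\sigma''|k|}\|h\|_\sigma .
\end{equation}
This extends to $h\in\cA_\sigma$ by density, and summing over $k$ gives part 2.

If $h=P_N\L_fh$, then part 2 and \eqref{eq:interp} give $\|h\|_{\sigma'}\le\frac12\|h\|_{\sigma'}+C\|h\|_{L^1}$. This proves the bound in part 3. Apply it to $\Psi_N(h^*)$ and let $N\to\infty$; Fatou's lemma gives $h^*\in\cA_{\sigma'}$.

Each Fourier coefficient of $\tL h$ is an entire function of $h$. By \eqref{eq:decay}, the Fourier series converges in $\cA_{\sigma'}$ uniformly on $\cB$. Together with \eqref{eq:dL}, this proves part 4.
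\end{proof}

Since $h^*\in\cA_{\sigma'}$, we have $\|Q_Nh^*\|_{H^s}=O(e^{-2\pi\sigma N})$ for every $s$. Part 3 of Theorem \ref{thm:local} now follows from part 2, in which $r$ may be taken as large as we wish. Degenerate points need one more argument. Let $X_\sigma$ be the space of real functions in $\cA_\sigma$ with integral zero.

\begin{lemma}\label{lem:loj}
There are $\beta\in(0,1]$ and $C>0$ such that every $h\in h^*+X_\sigma$ with $\|h-h^*\|_\sigma$ small enough satisfies
\[
\dist_{H^1}(h,\Fix)\le C\|h-\tL h\|_\sigma^\beta .
\]
\end{lemma}
\begin{proof}
We make a Lyapunov--Schmidt reduction. The map $E(v)=h^*+v-\tL(h^*+v)$ is real analytic near $0$ in $X_\sigma$, with $E(0)=0$ and $E'(0)=I-\J_*$. If $v$ is small and $E(v)=0$, then $T_{h^*+v}$ is expanding, and $h^*+v\in\Fix$ by Theorem \ref{thm:KS}.

The operator $\J_*$ is bounded from $X_\sigma$ to $\cA_{\sigma'}$. By \eqref{eq:interp} there is $m$ with $\|Q_m\J_*\|<1$ on $X_\sigma$. The map
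\[
\Theta(v)=P_mv+Q_mE(v)
\]
has invertible derivative $I-Q_m\J_*$ at $0$, so it is an analytic diffeomorphism near $0$. For small $\xi\in V_m$ put $\phi(\xi)=P_mE(\Theta^{-1}\xi)$. Since $Q_mE(\Theta^{-1}\xi)=Q_m\xi=0$, each zero $\xi$ of $\phi$ gives a zero $\Theta^{-1}\xi$ of $E$.

Given a small $v$, take $\xi=P_mv$. Then $\Theta(v)-\xi=Q_mE(v)$. As $\Theta^{-1}$ and $E$ are Lipschitz near $0$,
\[
\|v-\Theta^{-1}\xi\|_\sigma\le C\|E(v)\|_\sigma,\qquad\|\phi(\xi)\|_\sigma\le C\|E(v)\|_\sigma .
\]
Theorem \ref{thm:loj} provides a zero $\xi'$ of $\phi$ with $\|\xi-\xi'\|_\sigma\le C\|E(v)\|_\sigma^\beta$. Then $h^*+\Theta^{-1}\xi'\in\Fix$ and $\|v-\Theta^{-1}\xi'\|_\sigma\le C\|E(v)\|_\sigma^\beta$.
\end{proof}

We can now prove part 2 of Theorem \ref{thm:global}. Let $h$ be a discrete fixed point in a small $L^1$ ball about $h^*$. By Lemma \ref{lem:analytic}, $\|h\|_{\sigma'}\le C$. By \eqref{eq:interp}, shrinking the ball makes $\|h-h^*\|_\sigma$ as small as we like, independently of $N$. Moreover
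\[
\|h-\tL h\|_\sigma=\|Q_N\tL h\|_\sigma\le Ce^{-2\pi(\sigma'-\sigma)N}.
\]
Lemma \ref{lem:loj} gives $\dist_{H^1}(h,\Fix)\le Ce^{-cN}$, with $C$ and $c$ depending on $h^*$. Finitely many such open balls cover the compact set $\Fix$. Since $\Delta_N\to0$, they also cover $\Fix_N$ for large $N$. \qed

\subsection{Proof of Theorem \ref{thm:fejer}}\label{sec:fejerproof}
For large $N$, $u_N$ lies in an admissible ball about $h^*$. Put $w_N=\tL u_N$, so that $u_N=\Pi_Nw_N$. The operator $\Pi_N$ commutes with differentiation. Neither $\Pi_N$ nor $\L_{u_N}$ increases the $L^1$ norm. So \eqref{eq:chain} gives
\[
\|u_N^{(s)}\|_{L^1}\le\|w_N^{(s)}\|_{L^1}\le\lambda\|u_N^{(s)}\|_{L^1}+C\|u_N\|_{W^{s-1,1}},\qquad1\le s\le4 .
\]
By induction on $s$, both $u_N$ and $w_N$ are bounded in $W^{4,1}$, and hence in $H^3$. The Fourier multiplier of $I-\Pi_N$ is $\min(|k|/N,1)$, so $\|u_N-w_N\|_{H^2}\le C/N$. Now
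\[
(I-\L_{u_N})\big(u_N-\Psi(u_N)\big)=u_N-w_N ,
\]
and Lemma \ref{lem:resolvent} gives $\|u_N-\Psi(u_N)\|_{H^2}\le C/N$. By \eqref{eq:isolated}, $\|u_N-h^*\|_{L^1}\le C/N$. Since $\Psi$ is Lipschitz into $H^2$, the sequence $v_N=N(u_N-h^*)$ is bounded in $V^2$. It is therefore precompact in $V^1$.

For $|k|<N$ the fixed-point equations give
\[
\hat v_N(k)=N\big(\widehat{\tL u_N}(k)-\widehat{\tL h^*}(k)\big)-|k|\,\widehat{\tL u_N}(k).
\]
The function $h\mapsto\widehat{\tL h}(k)$ is smooth on $L^1$, and its derivative at $h^*$ is $v\mapsto\widehat{\J_*v}(k)$. Hence every limit point of $v_N$ solves \eqref{eq:fejer}. The solution is unique by nondegeneracy, so $v_N$ converges. The limit vanishes only if $\widehat{h^*}(k)=0$ for all $k\ne0$. \qed

\subsection{Proof of Theorem \ref{thm:seq}}\label{sec:seqproof}
Let $\cU$ be an admissible ball about $h^*$, so small that Lemma \ref{lem:LY} with $S_*=T_{h^*}$ applies to every $T_f$, $f\in\cU$. On $V^1$ the norm $[\cdot]:=[\cdot]_1$ is equivalent to the $H^1$ norm. Write $h^n=\tL_N^nh$ and $v^n=h^n-h_N^*\in V_N$. As long as $h^n\in\cU$, \eqref{eq:dL} gives
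\begin{equation}\label{eq:errorstep}
v^{n+1}=P_N\L_{h^n}v^n-\int_0^1P_N\dv\L_{h_N^*+tv^n}(h_N^*\,Gv^n)\,dt .
\end{equation}
Choose $\gamma_0\in(\theta,1)$ larger than the spectral radius of $\J_*$. The $h_N^*$ are bounded in $H^2$, so for large $N$ Lemmas \ref{lem:trunc} and \ref{lem:LY} give the strong estimate
\begin{equation}\label{eq:strong}
[v^{n+1}]\le(\theta+C\eta_N)[v^n]+C\|v^n\|_{L^2}\le\gamma_0[v^n]+C\|v^n\|_{L^2}.
\end{equation}

To compare \eqref{eq:errorstep} with $\J_*v^n$, we remove $P_N$, replace both transfer operators by $\L_{h^*}$, and replace $h_N^*$ by $h^*$. The three errors are controlled respectively by $\|Q_Nw\|_{L^2}\le N^{-1}\|w\|_{H^1}$, by \eqref{eq:lip} with $s=1,2$, and by $\|h_N^*-h^*\|_{H^1}\le C/N$. This gives the weak estimate
\begin{equation}\label{eq:weakstep}
\|v^{n+1}-\J_*v^n\|_{L^2}\le C\big(N^{-1}+[v^n]\big)[v^n].
\end{equation}

Fix $m$ and put $\zeta=N^{-1}+[v^0]$. If $\zeta$ is small, depending on $m$, then \eqref{eq:strong} shows inductively that $h^n\in\cU$ and $[v^n]\le C_m[v^0]$ for $n\le m$. Since $\J_*$ is also bounded on $L^2$, \eqref{eq:weakstep} gives
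\[
\|v^n\|_{L^2}\le\|\J_*^nv^0\|_{L^2}+C_m\zeta[v^0]\le(C\gamma_0^n+C_m\zeta)[v^0],\qquad n\le m .
\]
Inserting this in \eqref{eq:strong} and summing, we get $[v^m]\le(Cm\gamma_0^m+C_m\zeta)[v^0]$, with $C$ independent of $m$. Choose first $m$, and then an upper bound on $\zeta$, so that this factor is at most $\frac12$. The bound on $\zeta$ holds when $\delta$ is small and $N$ is large. Iterating in blocks of length $m$ proves part 1 with $\gamma=2^{-1/m}$.

For part 2, suppose that $f_j\to f$ in $H^1$, that $T_f$ is expanding, and that $N_j\to\infty$. The operators $\L_{f_j}$ are eventually uniformly bounded on $H^1$. By \eqref{eq:lip} and the density of $H^2$, they converge strongly to $\L_f$. Hence $\tL_{N_j}f_j\to\tL f$ in $H^1$.

Given $h\in\mathcal K$, choose $n\ge1$ with $\|\tL^nh-h^*\|_{H^1}<\delta$, and apply this observation $n$ times. For all large $N$ and all densities in some $H^1$ neighbourhood of $h$, the first $n$ discrete iterates are uniformly bounded and the $n$th is within $\delta$ of $h^*$. From then on part 1 applies. Finitely many such neighbourhoods cover $\mathcal K$. \qed

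\section{Newton iteration with constants independent of $N$}\label{sec:newton}
The iteration \eqref{eq:newton} is Newton's method for the equation $h=\Psi_N(h)$. We verify this first, and then use the uniform bounds of Proposition \ref{prop:deriv}.

\subsection{Proof of Theorem \ref{thm:newton}}
Let $\cU$ be an admissible ball about $h^*$, and let $f\in\cU\cap(1+V_N)$. By \eqref{eq:J}, \eqref{eq:dPsiN} and the definition of $\Psi_N$,
\begin{align*}
I-P_N\J_{f,\Psi_N(f)}&=(I-P_N\L_f)\big(I-\Psi_N'(f)\big)\quad\text{on }V_N,\\
f-\tL_Nf&=(I-P_N\L_f)\big(f-\Psi_N(f)\big).
\end{align*}
The common factor is invertible on $V_N$. The range of $\Psi_N'(f)$ lies in $V_N$, so $I-\Psi_N'(f)$ is invertible on $V_N$ whenever it is invertible on $L^1$. Thus \eqref{eq:newton} reads
\[
h^{n+1}=h^n-\big(I-\Psi_N'(h^n)\big)^{-1}\big(h^n-\Psi_N(h^n)\big).
\]
Put $v^n=h^n-h_N^*$. Apply Lemma \ref{lem:abstract} as in \S\ref{sec:localproof}. It shows that the iteration is well defined for $h^0$ in a fixed $L^1$ ball about $h^*$, with $\|v^{n+1}\|_{L^1}\le C\|v^n\|_{L^1}^2$ and $\|v^n\|_{L^1}\le C4^{-2^n}$. To pass to the stronger norm, write
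\[
v^{n+1}=\Psi_N'(h^n)v^{n+1}+\big\{\Psi_N(h^n)-\Psi_N(h_N^*)-\Psi_N'(h^n)v^n\big\}.
\]
By Proposition \ref{prop:deriv},
\[
\|v^{n+1}\|_{H^{r-3}}\le C\|v^{n+1}\|_{L^1}+C\|v^n\|_{L^1}^2\le C\|v^n\|_{L^1}^2\le C4^{-2^{n+1}} .
\]
Adding the bound on $h_N^*-h^*$ from Theorem \ref{thm:local} finishes the proof. \qed

\subsection{Weak coupling}
For small $\eps$ the hypotheses on $h^*$ hold automatically, and no good initial guess is needed.

\begin{proposition}\label{prop:weak}
Let $T$ be expanding. If $|\eps|$ is small enough, then \eqref{eq:E} holds and $\Fix$ consists of one point, which is linearly stable. For large $N$, the conclusions of Theorem \ref{thm:newton} then hold for every $h^0\in\cD\cap F_N$.
\end{proposition}
\begin{proof}
Choose $\eps_0>0$ so that $\cU=\{\|f\|_{L^1}<6\}$ is admissible for $\eps=\eps_0$. The resulting family $\cT$ contains the families for all $|\eps|\le\eps_0$, so the constants of \S\ref{sec:linear} do not depend on $\eps$. Proposition \ref{prop:deriv} gives $\|\Psi_N'\|+\|\Psi'\|\le C|\eps|$ and $\|\Psi_N''\|\le C\eps^2$ on $L^1$. For small $\eps$, $\Psi$ is thus a contraction of $\cD$, with a unique fixed point $h^*$.

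We have $\|\J_*-\L_{h^*}\|_{V^1\to V^1}\le C|\eps|$. By Lemma \ref{lem:resolvent}, for small $\eps$ the operator $\J_*$ has no approximate eigenvalue with $|z|\ge1$. Every boundary point of the spectrum is an approximate eigenvalue, so the spectral radius is less than $1$.

For large $N$ we have $\|h_N^*\|_{L^1}\le2$, so $\|v^0\|_{L^1}\le3$. If $\|v^n\|_{L^1}\le3$, then $h^n\in\cU$, and the identity \eqref{eq:newtonid} gives $\|v^{n+1}\|_{L^1}\le C\eps^2\|v^n\|_{L^1}^2$. For small $\eps$ this is at most $\frac1{12}\|v^n\|_{L^1}^2$. Hence $\|v^n\|_{L^1}\le12\cdot4^{-2^n}$ for all $n$, and we conclude as in the previous proof.
\end{proof}

\section{A fully discrete implementation}\label{sec:num}
This section proves Theorem \ref{thm:full}. For linear operators of analytic expanding circle maps, Bandtlow, Just and Slipantschuk \cite{BJS23} showed that a grid of size proportional to $N$ retains exponential accuracy. We need an estimate of this kind uniformly over complex states. Let $\sigma,\sigma',\Lambda$ and $\cB$ be as in Lemma \ref{lem:analytic}.

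\subsection{Quadrature error}

\begin{lemma}\label{lem:quad}
There are $C,c>0$ such that $\sup_{h\in\cB}\|\tL_{N,M}h-\tL h\|_\sigma\le Ce^{-cN}$ whenever $M\ge(\Lambda+2)N$.
\end{lemma}
\begin{proof}
Let $\varphi$ be continuous on $\Omega_\sigma$ and holomorphic inside. Then $|\hat\varphi(j)|\le e^{-2\pi\sigma|j|}\sup_{\Omega_\sigma}|\varphi|$, and so
\begin{equation}\label{eq:trap}
\Big|\langle\varphi\rangle_M-\int\varphi\Big|=\Big|\sum_{j\ne0}\hat\varphi(Mj)\Big|\le Ce^{-2\pi\sigma M}\sup_{\Omega_\sigma}|\varphi| .
\end{equation}
Let $h\in\cB$ and $0<|k|\le N$. By \eqref{eq:trap}, $|G_Mh-Gh|\le Ce^{-2\pi\sigma M}$ on $\TT^d$. By Lemma \ref{lem:analytic}, $|e^{-2\pi ik\cdot T_h}|\le e^{2\pi\sigma(\Lambda+1/2)N}$ on $\Omega_\sigma$.

In the $k$th coefficient of \eqref{eq:fully}, first replace $G_M$ by $G$, noting that $Ne^{-2\pi\sigma M}$ is bounded. Then replace the average by the integral, using \eqref{eq:trap}. The total change is at most $CNe^{2\pi\sigma((\Lambda+1/2)N-M)}$. Multiplying by $e^{2\pi\sigma|k|}$ and summing over $k$,
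\[
\|\tL_{N,M}h-P_N\tL h\|_\sigma\le CN^{d+1}e^{2\pi\sigma((\Lambda+3/2)N-M)}\le CN^{d+1}e^{-\pi\sigma N}.
\]
Finally, $\|Q_N\tL h\|_\sigma\le Ce^{-2\pi(\sigma'-\sigma)N}$ by Lemma \ref{lem:analytic} and \eqref{eq:interp}.
\end{proof}

\subsection{Convergence of the iteration}
The maps $\tL_{N,\kappa N}$ are holomorphic and preserve real functions. By Lemma \ref{lem:quad} and Cauchy's estimates, their derivatives at $h^*$ converge in norm to $\J_*$. Their second derivatives are uniformly bounded on the ball of half the radius of $\cB$.

The operator $\J_*$ is compact on $X_\sigma$, because it maps boundedly into $\cA_{\sigma'}$. By nondegeneracy $I-\J_*$ is injective on $X_\sigma\subset V^1$, and hence invertible there. So Lemma \ref{lem:abstract} applies in $X_\sigma$ to
\[
\Phi_N(v)=\tL_{N,\kappa N}(h^*+v)-h^*,\qquad x^*=0 .
\]
Since $\|\Phi_N(0)\|_\sigma\le Ce^{-cN}$, it gives $\|h^n-h^*\|_\sigma\le C(4^{-2^n}+e^{-cN})$. The iterates stay in $1+V_N$, because $\tL_{N,\kappa N}$ takes its values there.

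\subsection{Computational cost}
The derivative of the $k$th coefficient in \eqref{eq:fully}, in the direction $v$, is
\[
\big\langle e^{-2\pi ik\cdot(T+G_Mh)}\,(v-2\pi i\,h\,k\cdot G_Mv)\big\rangle_M .
\]
There are $O(N^d)$ modes and $O(N^d)$ grid points. Evaluating $G_Mv$ on the grid for all basis vectors $v$, assembling the Jacobian, and solving the linear system each take $O(N^{3d})$ operations. For accuracy $\tau$ it suffices to take $N=O(\ln\frac1\tau)$ and $O(\ln\ln\frac1\tau)$ Newton steps. This gives the stated cost and ends the proof of Theorem \ref{thm:full}. \qed

\section{Examples}\label{sec:examples}
All three examples are on the circle and are computed exactly. The first two use the following construction. Let $h$ be a positive $C^{r-1}$ density with $\max h<2\min h$, and put $H(x)=\int_0^xh$. The $C^r$ map $T=H^{-1}\circ(2H)$ is conjugate to the doubling map and preserves $h$. It is expanding, because $T'=2h/(h\circ T)$.

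\paragraph{The exponent is optimal.}
Take
\[
h(x)=1+\frac1{10}\sum_{j\ge1}j^{-2}2^{-(r-1)j}\cos(2\pi2^jx),\qquad g(x,y)=\sin2\pi(x-y).
\]
Then $Gh=0$, so $h\in\Fix$. For small $\eps$ it is the only fixed point, and it is linearly stable. If $N=2^j-1$ and $p\in F_N$, then
\[
\|p-h\|_{W^{1,1}}\ge|\widehat{h'}(2^j)|=\frac\pi{10}\,j^{-2}2^{-(r-2)j}.
\]
So no scheme with values in $F_N$ achieves the rate $O(N^{-\alpha})$ with $\alpha>r-2$ for all $C^r$ data. In the setting of \cite{BFP26}, the exponent $3$ is therefore the best possible.

\paragraph{Unstable fixed points at arbitrarily large coupling.}
Let $h$ be analytic and take
\[
g(x,y)=-\frac{\sin2\pi(H(x)-H(y))}{2\pi h(x)} .
\]
Again $Gh=0$, so $h\in\Fix$ for every $\eps$. Under the substitution $v=h\cdot(w\circ H)$, the operator $\J_*$ becomes $w\mapsto\tilde w$, where
\[
\widehat{\tilde w}(k)=\hat w(2k)+\tfrac\eps2\,\mathbf 1_{\{|k|=1\}}\,\hat w(k).
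\]
If $\tilde w=w$, then $\hat w(k)=\lim_n\hat w(2^nk)=0$ for $|k|\ge2$, and hence $(1-\frac\eps2)\hat w(\pm1)=0$. So $h$ is nondegenerate for every $\eps\ne2$, and Theorems \ref{thm:local}, \ref{thm:newton} and \ref{thm:full} apply. For $|\eps|>2$ it is linearly unstable, since $\eps/2$ is an eigenvalue.

\paragraph{Degenerate and multiple fixed points under \eqref{eq:E}.}
Let $T(x)=3x$, and let $R$ be the imaginary part of a Riesz product:
\[
R(x)=\im\prod_{j=0}^{63}\Big(1+\frac i8\cos(2\pi3^jx)\Big).
\]
Then $|R|\le(1+\frac1{64})^{32}<\frac53$. Balanced ternary expansions are unique, so $\int R=0$, and $\int R(x)\cos(2\pi3^nx)\,dx$ equals $\frac1{16}$ for $0\le n\le63$ and $0$ for $n\ge64$.

Choose a periodic function $a$ with $a'=-R$, and put $g(x,y)=a(x)\cos2\pi y$. For $f\in\cD$ the coupled map is $S_t=T+\eps t\,a\circ T$, where $t=\int f(y)\cos2\pi y\,dy\in[-1,1]$. Since $S_t'=3(1-\eps t\,R\circ T)$, condition \eqref{eq:E} holds for $0\le\eps\le\frac25$.

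Fixed points correspond to solutions of $t=\varphi(t):=\int\rho_{S_t}(y)\cos2\pi y\,dy$, and $\varphi(0)=0$. By \eqref{eq:dPsi}, the derivative of $\rho_{S_t}$ at $t=0$ is $\eps v$, where $v=\sum_{n\ge0}\L_T^nR$ is a finite sum. Hence $\varphi'(0)=64\eps/16=4\eps$.

At $\eps=\frac14$ we have $\J_*v=\L_Tv+R=v$, so the constant density is a degenerate fixed point. For $\frac14<\eps\le\frac25$ we have $\varphi'(0)>1$ and $|\varphi|<1$, so the intermediate value theorem gives at least three fixed points. Part 2 of Theorem \ref{thm:global} gives exponential accuracy for every $\eps\in[0,\frac25]$, including the bifurcation value.

\appendix
\section{Results from the literature}

\begin{theorem}[\cite{KS69}; see also {\cite[Chapter III]{Mane87}}]\label{thm:KS}
Let $S$ be a $C^2$ expanding map of $\TT^d$. There is a continuous, strictly positive density $\rho_S$ with $\L_S\rho_S=\rho_S$. For every $v\in L^1$, $\L_S^nv\to\rho_S\int v$ in $L^1$.
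\end{theorem}

\begin{theorem}[\cite{Loj59}; see also {\cite[Section 6]{BM88}}]\label{thm:loj}
Let $\phi$ be a real analytic map from a neighbourhood of $0\in\RR^m$ to $\RR^m$, with $\phi(0)=0$. There are $C>0$ and $\beta\in(0,1]$ such that $\dist(\xi,\phi^{-1}(0))\le C|\phi(\xi)|^\beta$ for all $\xi$ near $0$.
\end{theorem}
This is the usual inequality for scalar functions, applied to $|\phi|^2$.

\section{An auxiliary lemma}
The following is a version of classical results \cite{BRR80,ABPR86}. We prove it in the form used above.

\begin{lemma}\label{lem:abstract}
Let $X$ be a Banach space. Let $\Phi_N$ be $C^2$ maps from a fixed neighbourhood of $x^*\in X$ to $X$, with $\|\Phi_N''\|\le m$. Suppose that $\Phi_N(x^*)\to x^*$ and $\|\Phi_N'(x^*)-A\|\to0$, where $I-A$ is invertible. Put $b=\|(I-A)^{-1}\|$. For each small enough $\delta>0$, the following hold for all large $N$.
\begin{enumerate}
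\item $\Phi_N$ has exactly one fixed point $x_N$ with $\|x_N-x^*\|\le\delta$, and $\|x_N-x^*\|\le2b\|\Phi_N(x^*)-x^*\|$.
\item If $\|x^0-x^*\|\le\delta/2$, the iterates $x^{n+1}=x^n-(I-\Phi_N'(x^n))^{-1}(x^n-\Phi_N(x^n))$ are well defined, and
\[
\|x^{n+1}-x_N\|\le bm\|x^n-x_N\|^2,\qquad\|x^n-x_N\|\le4\delta\cdot4^{-2^n}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\delta$ so that $bm\delta\le\frac14$ and the closed ball $B$ of radius $\delta$ about $x^*$ lies in the domain. Take $N$ so large that $b\|\Phi_N'(x^*)-A\|\le\frac14$ and $b\|\Phi_N(x^*)-x^*\|\le\delta/8$. On $B$ we then have $b\|\Phi_N'-A\|\le\frac12$, and so $\|(I-\Phi_N')^{-1}\|\le2b$.

The map $\Gamma(x)=x-(I-A)^{-1}(x-\Phi_N(x))$ has derivative $(I-A)^{-1}(\Phi_N'(x)-A)$, and it moves $x^*$ by at most $\delta/8$. It is therefore a $\frac12$-contraction of $B$ into itself. This gives part 1, and also $\|x_N-x^*\|\le\delta/4$.

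The Newton iterates satisfy
\begin{equation}\label{eq:newtonid}
x^{n+1}-x_N=(I-\Phi_N'(x^n))^{-1}\big\{\Phi_N(x^n)-\Phi_N(x_N)-\Phi_N'(x^n)(x^n-x_N)\big\}.
\end{equation}
If $x^n\in B$, Taylor's formula bounds this by $bm\|x^n-x_N\|^2$. So $q_n=\|x^n-x_N\|/(4\delta)$ satisfies $q_{n+1}\le q_n^2$. Now $q_0\le\frac3{16}$, and $q_n\le\frac3{16}$ implies $x^n\in B$. Part 2 follows by induction.
\end{proof}

\end{document}
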